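# Stronger Limits on Coloured Three Jet Resonances from Run 2 Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the limits on a colour triplet fermion $T$ that decays to three jets through a scalar $\eta$, using analytic comparisons with the benchmarks of recent LHC searches. At tree level, $T$ pair production is at least twice top squark pair production at every point of phase space. For $\eta\to b\bar b$, this raises the limit from 775 to 850 GeV when $\eta$ is very light, and from 800 to 900 GeV when $\eta$ is nearly degenerate with $T$. For light jets, the limit in both regions becomes 770 GeV. For an off-shell $\eta$ we derive a sharp lower bound on the decay acceptance relative to a gluino. An analytic model of the ATLAS six-jet fit then indicates that 1.35–1.45 TeV is also excluded when $\eta\to b\bar b$. This last result is an estimate with a margin of only 10–40%.

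## 1 Introduction

Fermionic top partners cancel the leading top quark correction to the Higgs mass in many solutions of the hierarchy problem. When they decay to $bW$, $tZ$ or $th$, they are excluded up to about 1.5 TeV (see e.g. [1]). They can be much lighter if they decay only to jets, as in some of the models of [2].

Easa, Gregoire and Stolarski [3] studied this possibility in the processes

$$pp\to T\bar T\to jj\,\eta\eta\to 6j \quad\text{or}\quad 2j\,4b. \tag{1.1}$$

They distinguished four regions:

- off-shell $\eta$, with $m_\eta\gg m_T$;
- the bulk on-shell region;
- very light $\eta$, with $m_\eta\ll m_T$;
- the degenerate region, with $m_\eta\simeq m_T$.

Their recast of a CMS three-jet search [4] reaches about 900 GeV in the bulk but loses sensitivity in the last two regions. There, an ATLAS di-jet search [5] gives at most about 750 GeV for light jets and 775–800 GeV for $b$-jets. They also projected that modified $b$-tagged searches could reach 950–1300 GeV. We know of no later limit on this model.

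Searches with the full Run 2 data have since appeared [6–9], with pair production limits for gluinos, top squarks and higgsinos. Transferring such limits to other particles by their total cross sections is a familiar method [10]. However, the di-jet searches select boosted, central events, so a fermion and a scalar need not have the same acceptance. We instead bound the ratio of the differential rates. This is the idea of matrix element reweighting [11], with the event weight replaced by its minimum. No events are simulated in this work.

Section 2 derives the inequalities and applies them to light jets. Section 3 treats final states with $b$-jets, and section 4 summarizes. Appendices A, B and C cover the off-shell decay, the di-jet kinematics and the ATLAS fit.

## 2 Bounds from LHC Searches

We take $T$ and $\eta$ to be narrow and to decay promptly as in (1.1). We make three approximations.

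1. Apart from $b$-tagging, the probability of selecting an event depends only on the momenta of the hard partons. Differences in colour flow are ignored.
2. Spin correlations between the two decays are neglected. They are absent if the $Tq\eta$ coupling is purely scalar or purely pseudoscalar.
3. Higher-order corrections cancel in the ratio of fermion to scalar triplet production.

Total cross sections at 13 TeV are the standard higher-order values for $T\bar T$ [12] and for top squarks and gluinos [13].

### 2.1 Pair-Produced Three-jet Resonances

The benchmark for these searches is a gluino decaying to three quarks through a contact interaction. Let $x_i=m_{jk}^2/m_T^2$ be the Dalitz variables, with $\sum_i x_i=1$, and let $\mu=m_\eta^2/m_T^2>1$. A flavour-blind selection sees only the Dalitz density symmetrized over the three jets, which we call $D_\mu$.

In appendix A we show that $D_\infty$ is exactly the density of the gluino, and that everywhere in the Dalitz plot

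$$D_\mu\ \ge\ F(\mu)\,D_\infty,\qquad F(\mu)=\frac{(1-\frac{1}{3\mu})^{-2}}{Z(\mu)},\qquad Z(\mu)=12\int_0^1\frac{x(1-x)^2\,dx}{(1-x/\mu)^2}. \tag{2.1}$$

We apply (2.1) to both decays, multiply by the selection probability and integrate. For the same parent momenta this gives

$$\mathcal A_T\ \ge\ F(\mu)^2\,\mathcal A_{\tilde g}. \tag{2.2}$$

The only property of the selection used here is that its probability is non-negative. The bound therefore holds in every mass bin, even when a neural network assigns the jets. Numerically, $F^2>0.91$ for $m_\eta\ge2m_T$ and $F^2>0.96$ for $m_\eta\ge3m_T$. This quantifies the approach to the gluino acceptance discussed in [3]. We use it in section 3.

A gap near $m_T=m_t$ was left open in [3]. CMS has since observed hadronic top pairs in its trijet search, at a rate within 7% of the prediction [7]. A $T$ of the same mass would add $1/B(t\bar t\to\text{hadrons})=2.2$ times that rate before cuts.

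If we assign 20% uncertainty to the measurement and 10% to the prediction, the additional rate is below 0.49 of the top rate at 95% CL. The point $m_T\simeq m_t$ is then excluded provided the efficiency for $T$ exceeds 0.22 of that for top quarks. We expect this to hold for a three-prong decay, but have not computed it.

### 2.2 CMS Pair-Produced Di-Jet Resonances

As $m_\eta/m_T\to0$, the products of $\eta$ form one jet. As $m_\eta/m_T\to1$, the quark from $T\to q\eta$ becomes soft and $\eta$ inherits the momentum of $T$. In either limit, each $T$ appears as an isotropic decay to two jets of invariant mass $m_T$, just like a top squark. The comparison then depends only on production.

For a particle of mass $m$ and transverse momentum $p_T$, define

$$\zeta=\frac{m^2+p_T^2}{\hat s}\le\frac14,\qquad u=\frac{m^2}{m^2+p_T^2}.$$

The tree-level cross sections for one complex scalar triplet [14] can be written

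$$\frac{d\hat\sigma_{\tilde t}}{d\hat t}=\frac{\pi\alpha_s^2}{\hat s^2}\,c\,y,\qquad
\begin{cases}
q\bar q: & c=\frac49,\quad y=\zeta(1-u),\\[2pt]
gg: & c=\frac1{6\zeta}-\frac38,\quad y=\zeta\,[1-2u(1-u)].
\end{cases} \tag{2.3}$$

For a Dirac triplet [15], the factors $c$ are the same. The factor $y$ is replaced by $\tau_1^2+\tau_2^2+\rho/2$ for $q\bar q$, and by $\tau_1^2+\tau_2^2+\rho-\rho^2/(4\tau_1\tau_2)$ for $gg$. Here $\tau_1=(m^2-\hat t)/\hat s=1-\tau_2$ and $\rho=4m^2/\hat s$.

Since $\tau_1\tau_2=\zeta$ and $\rho=4\zeta u$, each of these expressions equals $1-2y$. In both channels $y\le1/4$, so

$$R\equiv\frac{d\sigma_{T\bar T}}{d\sigma_{\tilde t\tilde t^*}}=\frac1y-2\ \ge\ 2. \tag{2.4}$$

Because the bound is pointwise, it holds for any parton distributions and any cuts.

The resolved CMS searches [8, 9] require $\Delta R<2$ within each di-jet. They also bin events in $\alpha=\bar m_{jj}/m_{4j}$, with lower edges 0.15, 0.25 and 0.35. For the correctly paired events that form the peak, appendix B gives

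$$R>2.39\quad(\alpha\ge0.15),\qquad R\ge\tfrac{10}{3}\quad(\alpha\ge0.25). \tag{2.5}$$

Thus $T$ produces the same peak as a top squark of equal mass, with at least twice the height in every category. It is excluded wherever the top squark is.

At 95% CL, CMS excludes top squarks decaying to two light quarks for masses of 70–200 GeV [7], and of 500–520 and 580–770 GeV [8]. These intervals are therefore excluded for $T$ in both limits, with a factor of two to spare for the approximations above. Together with [3], the exclusion now reaches **770 GeV**.

None of these searches vetoes $b$-jets. The lowest interval therefore also covers, down to 70 GeV, the gap at very light $\eta$ and $m_T\le150$ GeV noted in the heavy flavour analysis of [3].

## 3 Heavy Flavour Scenario

We now take $\eta\to b\bar b$ and begin with the two di-jet-like regions. The CMS search [9] requires at least one $b$-tag in each di-jet. We use three of its results for $\tilde t\to\bar b\bar s$:

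- The excluded range is 500–850 GeV observed and 500–800 GeV expected (section 9 of [9]).
- The largest local excess in the nonresonant search is 2.1 standard deviations.
- The efficiency for two tags falls from 38% at 0.5 TeV to 24% at 2 TeV.

Let $\kappa$ be a lower bound on the ratio of the $T$ and top squark peak yields. For very light $\eta$, we take a jet containing two $b$ quarks to be tagged at least as often as a jet containing one. Then $\kappa=2.39$.

In the degenerate region, all four jets are $b$-jets. For a per-jet efficiency $\epsilon\le\sqrt{0.38}$, the tagging probability rises from $\epsilon^2$ to $[1-(1-\epsilon)^2]^2$. The gain is $(2-\epsilon)^2>1.9$, so

$$\kappa_{\rm light}=2.39,\qquad \kappa_{\rm deg}=2.39\times1.9=4.54. \tag{3.1}$$

Both exceed one, so **both regions are excluded up to 850 GeV**.

To go beyond the top squark endpoint we need an upper bound on the CMS cross section limit. In the asymptotic approximation [16], an excess of $z$ standard deviations gives a CL$_s$ limit

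$$\frac{\sigma_{\rm obs}}{\sigma_{\rm exp}}=\frac{z+\Phi^{-1}\!\big(1-0.05\,\Phi(z)\big)}{1.96}, \tag{3.2}$$

where $\Phi$ is the normal distribution function. This ratio increases with $z$, so it is at most 1.915 at every mass.

The expected endpoint fixes $\sigma_{\rm exp}(800\text{ GeV})=\sigma_{\tilde t}(800\text{ GeV})$. Suppose the expected limit falls at least as fast as $m^{-n}$ above that mass. Then $T$ is excluded if

$$\kappa\ \ge\ \kappa_{\min}(m_T)=1.915\,\frac{\sigma_{\tilde t}(800\text{ GeV})}{\sigma_{\tilde t}(m_T)}\left(\frac{800\text{ GeV}}{m_T}\right)^{n}. \tag{3.3}$$

| $m_T$ [GeV] | 800 | 850 | 900 | 950 | 1000 |
|---|---|---|---|---|---|
| $\sigma_{\tilde t}$ [fb] | 32.6 | 21.6 | 14.5 | 9.91 | 6.83 |
| $\kappa_{\min}$, $n=0$ | 1.92 | 2.89 | 4.31 | 6.30 | 9.14 |
| $\kappa_{\min}$, $n=2$ | 1.92 | 2.56 | 3.40 | 4.47 | 5.85 |

*Table 1. The yield, relative to a top squark, that suffices for exclusion.*

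We adopt $n=0$, which assumes only that the expected limit does not worsen with mass. To see that this is cautious, note that the limit scales as the square root of the background divided by the signal efficiency. Dimensional analysis alone makes the background in a fixed relative mass window fall as $m^{-2}$. The tagging and pairing efficiencies quoted in [9] together fall roughly as $m^{-1}$. Thus $n=0$ amounts to ignoring the fall of the parton luminosity altogether.

Since $4.54>4.31$, the degenerate region is excluded up to

$$\boxed{m_T=900\text{ GeV}.} \tag{3.4}$$

This result takes the least favourable production weight for every event and the largest excess at every mass. A parton luminosity falling as $m^{-4}$ corresponds to $n=2$ and gives 950 GeV. Also using $R=10/3$, the bound in the bin with the highest acceptance, gives 1.0 TeV. We regard these last two numbers as estimates.

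We next turn to off-shell $\eta$. The ATLAS mass resonance analysis [6] requires six jets with $p_T>100$ GeV and an event shape $C\ge0.9$, and fits the average mass of the two candidates. With at least one $b$-tag, it excludes $\tilde g\to udb$ up to $m_0=1800$ GeV, where $\sigma_{\tilde g}=2.93$ fb.

By (2.2), the decay of $T$ costs less than 4% of the gluino acceptance for $m_\eta\ge3m_T$. As in the off-shell discussion of [3], we neglect the difference between triplet and octet production kinematics. At the 77% tagging point, four $b$-jets instead of two give a gain of $(1-0.23^4)/(1-0.23^2)=1.05$. For heavy $\eta$ the exclusion criterion is therefore

$$r\equiv\frac{1.05\,\sigma_{T\bar T}(m_T)}{\sigma_{95}(m_T)}>1, \tag{3.5}$$

where $\sigma_{95}$ is the gluino limit in figure 9(b) of [6].

We did not have the numerical values of that curve, so we reconstruct it from its endpoint:

$$\sigma_{95}(m)\simeq2.93\text{ fb}\times\frac{\omega(m)}{a(m)}\sqrt{\frac{I(m_0)}{I(m)}}. \tag{3.6}$$

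Here $a$ is the acceptance relative to that at $m_0$, and $I$ measures the information on the signal yield that remains after the background is fitted. Both are calculated in appendix C.

The factor $\omega$ is the ratio of observed to expected limits. We take it from the most sensitive of the ATLAS mass windows listed in table 3. We assume $\omega(m_0)=1$. An excess at $m_0$ would strengthen our result and a deficit would weaken it.

| $m_T$ [GeV] | $\sigma_{T\bar T}$ [fb] | $a$ | $I$ | Window [GeV] | $\omega$ | $\sigma_{95}$ [fb] | $r$ |
|---|---|---|---|---|---|---|---|
| 1000 | 44.0 | 0.679 | 2.27 | 900–1200 | 1.15 | 38 | **1.2** |
| 1100 | 22.4 | 0.749 | 4.96 | 1000–1300 | 1.41 | 29 | 0.8 |
| 1200 | 11.8 | 0.806 | 9.85 | 1000–1300 | 1.41 | 19 | 0.7 |
| 1350 | 4.75 | 0.875 | 22.4 | 1200–1500 | 0.44 | 3.6 | **1.4** |
| 1400 | 3.54 | 0.894 | 28.4 | 1200–1500 | 0.44 | 3.2 | **1.2** |
| 1450 | 2.66 | 0.911 | 35.5 | 1300–1600 | 0.41 | 2.6 | **1.1** |
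| 1500 | 2.00 | 0.927 | 43.9 | 1300–1600 | 0.41 | 2.3 | 0.9 |

*Table 2. The off-shell estimate, with $I(m_0)=134.6$. Cross sections at 1350 and 1450 GeV are interpolated.*

The estimate excludes **1.35–1.45 TeV** and a region near 1.0 TeV, but not the masses in between. The upper band is due to a deficit in the data, as was the isolated exclusion near 800 GeV in [3].

The margins are comparable to the likely error of (3.6), so we do not claim these bands as established limits. The reconstruction can be tested directly: (3.5) holds at 1.4 TeV if the ATLAS limit there is below 3.7 fb.

## 4 Conclusion

Pointwise bounds on production and decay allow Run 2 searches to be applied to hadronic top partners without simulating their acceptance. The resulting mass reach is as follows.

| Final state and region | Ref. [3] | This work | Basis |
|---|---|---|---|
| $6j$, very light or degenerate $\eta$ | at most about 750 GeV | 770 GeV | (2.4) and a published exclusion |
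| $2j4b$, very light $\eta$ | 775 GeV | 850 GeV | (3.1) and a published exclusion |
| $2j4b$, degenerate $\eta$ | 800 GeV | 900 GeV | (3.3), with a non-increasing expected limit |
| $2j4b$, $m_\eta\ge3m_T$ | about 800 GeV | bands near 1.0 and at 1.35–1.45 TeV | estimate (3.6) |

The improvement is partial. We have not raised the 900 GeV limit in the bulk on-shell region, nor the high-mass limit for off-shell decays to light jets. The first three rows are derived at the edges of the $m_T$–$m_\eta$ plane, and a simulation is needed to find how far inward they extend. The same simulation could apply the two-tag jet counting regions of [6], which favour a signal with four $b$-jets and may cover the masses between the off-shell bands.

## A Off-Shell Decay Distribution

Consider a fermion of momentum $P$ decaying to three massless fermions through any non-derivative contact interaction. The spin-summed squared amplitude is linear in each daughter momentum and at most linear in $P$.

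No Lorentz scalar is linear in exactly three vectors, and $\epsilon^{\mu\nu\rho\sigma}P_\mu p_{1\nu}p_{2\rho}p_{3\sigma}=0$. The squared amplitude is therefore a combination of the three terms $(P\cdot p_i)(p_j\cdot p_k)\propto x_i(1-x_i)$. Symmetrizing, and normalizing with the measure $dx_1dx_2$, gives

$$D_\infty=4\sum_i x_i(1-x_i). \tag{A.1}$$

This applies both to the gluino and to $T$ with a very heavy $\eta$.

At finite $\mu$, take the products of $\eta$ to differ in flavour from the third quark, as they do for $\eta\to b\bar b$. The propagator then supplies a factor $g(x)=(1-x/\mu)^{-2}$, so

$$\frac{D_\mu}{D_\infty}=\frac1{Z(\mu)}\sum_i\lambda_i\,g(x_i),\qquad\lambda_i=\frac{x_i(1-x_i)}{\sum_jx_j(1-x_j)}.$$

Let $e_2=\sum_{i<j}x_ix_j$ and $e_3=x_1x_2x_3$. Then $\sum_i x_i(1-x_i)=2e_2$ and $\sum_i x_i^2(1-x_i)=e_2-3e_3$. The inequality between the arithmetic and harmonic means gives $e_2\ge9e_3$, and hence

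$$\sum_i\lambda_ix_i=\frac12-\frac{3e_3}{2e_2}\ \ge\ \frac13.$$

The function $g$ is increasing and convex. Jensen's inequality gives $\sum_i\lambda_ig(x_i)\ge g(1/3)$, which is (2.1). Equality holds at $x_i=1/3$, so the constant cannot be improved.

For numerical values we expand

$$Z=\sum_{k\ge0}\frac{24(k+1)\,\mu^{-k}}{(k+2)(k+3)(k+4)},\qquad g(1/3)=\sum_{k\ge0}(k+1)(3\mu)^{-k}.$$

The ratio of corresponding coefficients grows by $3(k+2)/(k+5)>1$ at each step, so $F$ increases with $\mu$. Finally, $Z(4)=1.246$ and $Z(9)=1.097$ give $F^2=0.912$ and $0.966$.

## B CMS Di-Jet Resonance Searches

For a correctly paired tree-level event, $\alpha=m/\sqrt{\hat s}$. Hence $u=\alpha^2/\zeta\ge4\alpha^2$.

For an upper bound on $u$, let the two jets of one resonance have transverse momenta $p_1$ and $p_2$, azimuthal separation $2\phi$ and rapidity separation $2\chi$. Then

$$m^2=2p_1p_2(\cosh2\chi-\cos2\phi),\qquad p_T^2\ge2p_1p_2(1+\cos2\phi),$$

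so that $1-u\ge\cos^2\phi/\cosh^2\chi$.

The cut $\Delta R<2$ means $\phi^2+\chi^2<1$. In this range, $-\ln\cos\phi\le\phi^2|\ln\cos1|$ and $\ln\cosh\chi\le\chi^2/2\le\chi^2|\ln\cos1|$. It follows that $u\le\sin^21<0.71$.

We insert these ranges and $\zeta\le1/4$ into (2.3). For $\alpha\ge0.15$ we find $y_{q\bar q}\le0.2275$ and $y_{gg}<0.21$. For $\alpha\ge0.25$ we find $y_{q\bar q}\le3/16$ and $y_{gg}\le5/32$. Equation (2.5) follows from $R=1/y-2$.

## C ATLAS Three Jet Resonance Search

Unlike the previous appendices, this one describes an approximate model.

We attribute the mass dependence of the acceptance to the 100 GeV jet threshold. From (A.1), the energy fraction $\xi=2E/m$ of a jet has density $8\xi^2-\frac{20}3\xi^3$. For a parent at rest, set $k=200\text{ GeV}/m$ and $w=\sqrt{1-k^2}$. A jet passes the threshold with probability

$$P(m)=\int_k^1\Big(8\xi^2-\tfrac{20}3\xi^3\Big)\sqrt{1-\frac{k^2}{\xi^2}}\,d\xi=\frac83w^3-\frac56(2-k^2)w+\frac56k^4\ln\frac{1+w}k.$$

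Treating the six jets as independent, and ignoring their correlation with $C$, gives $a(m)=[P(m)/P(m_0)]^6$.

ATLAS fits a three-parameter background above 700 GeV. We model its density as $N_Be^{-t}$, with $t=6\ln(m_{\rm avg}/700\text{ GeV})$. We represent the free parameters by the coefficients of the first three Laguerre polynomials, which are orthonormal for this weight. The fitted density is

$$N_Be^{-t}\Big(1+\sum_{l=0}^2\theta_lL_l(t)\Big)+N_s\,p(t),$$

where $p$ is the normalized signal shape. The Fisher matrix has entries $\int p^2e^t\,dt/N_B$ for $N_s$, $N_B\delta_{ll'}$ for the $\theta_l$, and $\int pL_l\,dt$ between them. Profiling the $\theta_l$ gives the expected limit

$$N_{95}=1.96\sqrt{N_B/I},\qquad I=\int p^2e^t\,dt-\sum_{l=0}^2\Big(\int pL_l\,dt\Big)^2. \tag{C.1}$$

The second term accounts for signal absorbed by the background fit. The normalization $N_B$ cancels in (3.6).

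To compare the model with ATLAS, we take $p\propto e^{-t}$ inside a mass window and zero outside. The exponent 6 was chosen to follow the published expected limits roughly, so table 3 is a consistency check rather than an independent test.

| Window [GeV] | 900–1200 | 1000–1300 | 1200–1500 | 1300–1600 |
|---|---|---|---|---|
| ATLAS observed | 150 | 130 | 23 | 16 |
| ATLAS expected | 130 | 92 | 52 | 39 |
| Eq. (C.1) | 166 | 103 | 51 | 39 |

*Table 3. Limits on the number of signal events with at least one $b$-tag, from table 6 of [6]. The model is normalized to the last column.*

For the resonance we use a Gaussian centred at $0.95m$, the shift CMS finds for the average mass of hadronically decaying heavy quarks [17]. We take a width of $0.053m$, which is the 7.5% single-triplet resolution of [7] divided by $\sqrt2$. Allowing for the 100 GeV bins, the centre and width in $t$ are

$$t_0=6\ln\frac{0.95m}{700\text{ GeV}},\qquad s=\frac{6\sqrt{(0.053m)^2+(100\text{ GeV})^2/12}}{0.95m}.$$

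Equation (C.1) becomes

$$I(m)=\frac{e^{t_0+s^2/4}}{2\sqrt\pi\,s}-1-(1-t_0)^2-\Big(1-2t_0+\frac{t_0^2+s^2}2\Big)^2,$$

which gives the entries of table 2.

The ratio entering (3.6) depends little on the line shape. A centre of $0.935m$ and a width of $0.075m$ change $I(1400\text{ GeV})/I(m_0)$ from 0.211 to 0.212. The main unquantified errors lie in $a(m)$ and in using a single window for $\omega$.
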